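\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
{\large Partial row sums of character tables of finite groups of Lie type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
2020 AMS Subject Classifications: 20C33, 20C15, 20G40
\end{center}

\begin{abstract}
Robinson asked whether the sum of an irreducible character of a finite group over the conjugacy classes of $\pi$-elements is always non-negative, and Schroeder conjectured that it is. The conjecture is proved for the simple groups $PSL_n(q)$ and $PSU_n(q)$, for all $q$ and all sets of primes $\pi$, once $n$ exceeds an absolute constant. It is proved for simply connected groups of every Lie type and rank when $\pi$ omits the characteristic. It is also proved for the Weil characters of $GL_n(q)$ and $GU_n(q)$, for all $n$, $q$ and $\pi$. The last result rules out the whole family of characters which had been proposed as the natural source of counterexamples. The conjecture for arbitrary finite groups remains open.
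\end{abstract}

\section{Definition of the Class Functions $\Pi_{\pi}$} \label{definition}

This section states the problem and describes what is known about it. Let $G$ be a finite group and $\pi$ a set of primes. A $\pi$-element is one whose order has all of its prime factors in $\pi$, and a $\pi$-class is a conjugacy class of $\pi$-elements. The $\pi$-elements of an abelian group $A$ form a subgroup, written $A_{\pi}$.

\vspace{2mm}
{\bf Definition} Let $\Pi_{\pi}(g)=|C_G(g)|$ if $g$ is a $\pi$-element, and let $\Pi_{\pi}(g)=0$ otherwise. For a class function $f$ on $G$, let
\[ S_{\pi}(f) = \langle f, \Pi_{\pi} \rangle = \sum_g f(g), \]
where $g$ runs over representatives of the $\pi$-classes.
\vspace{2mm}

If $\chi$ is a character, then $S_{\pi}(\chi)$ is a Galois invariant algebraic integer, and so lies in ${\bf Z}$. The following was posed as a question by Robinson \cite[Section 8]{R} and as a conjecture by Schroeder \cite[Conjecture 3.5]{Sc}.

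\vspace{2mm}
{\bf Conjecture 1:} For all $G$ and $\pi$, the function $\Pi_{\pi}$ is a character. Equivalently, $S_{\pi}(\chi) \geq 0$ for every irreducible character $\chi$ of $G$.
\vspace{2mm}

{\bf Remarks}

\begin{enumerate}

\item When $\pi$ contains all primes, $\Pi_{\pi}$ is the character of $G$ acting on itself by conjugation, and one recovers Solomon's theorem \cite{So} on row sums. Robinson \cite{R} and Schroeder \cite{Sc} prove the conjecture when $\pi$ omits a single prime, using Brauer characters, and when $G$ is $\pi$-separable, using Isaacs' partial characters. For symmetric groups it follows from a Schur positivity theorem of Sundaram \cite{Su}.

\item Heide, Saxl, Tiep, and Zalesski \cite{HSTZ} show that an irreducible character of a non-abelian simple group has positive row sum, with one family of exceptions. These are the Weil characters of degree $(q^n-q)/(q+1)$ of $PSU_n(q)$, where $n \geq 3$ is prime to $2(q+1)$. Schroeder \cite{Sc} proposes them as the natural candidates for a counterexample, and eliminates the case $n=3$ using the character table. Corollary \ref{exceptional} eliminates all $n$.

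\item Theorem \ref{tori} treats groups of every Lie type when the characteristic is not in $\pi$. Theorem \ref{main}, the main result, treats every $\pi$ for simple linear and unitary groups of large rank. Conjecture 1 is not proved here for all finite groups, nor for all simple groups.

\end{enumerate}

The following standard fact will be used to pass between a group and its quotients.

\begin{lemma} \label{quotient} Let $N$ be a normal subgroup of $G$ whose order is divisible by no prime in $\pi$. Then $G \rightarrow G/N$ induces a bijection on $\pi$-classes.
\end{lemma}

\begin{proof}
The $\pi$-part of any lift of a $\pi$-element is again a lift, so the map is onto. Suppose that $x,y$ are $\pi$-elements with $xN=yN$. By the Schur-Zassenhaus theorem, some element of $N$ conjugates $\langle x \rangle$ to $\langle y \rangle$. It takes $x$ into $\langle y \rangle \cap yN = \{y\}$.
\end{proof}

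\section{A Formula for $\Pi_{\pi}$ for Groups of Lie Type} \label{lietype}

This section expresses $S_{\pi}$ as an average over the Weyl group. Let ${\bf G}$ be a connected reductive group in characteristic $p$ with simply connected derived group. Let $F$ be a Steinberg endomorphism and $G={\bf G}^F$. Fix an $F$-stable maximal torus ${\bf T}$ with Weyl group $W$. For $w \in W$, let $T_w \leq G$ be the group of $F$-fixed points of a maximal torus of type $w$. Thus $T_w$ is ${\bf G}$-conjugate to $\{t \in {\bf T}: w(F(t))=t\}$.

When $\pi$ consists of all primes other than $p$, the formula below is known from work of Lehrer \cite{L} on semisimple classes and rational tori. The useful observation is that the $\pi$-elements of a torus form a subgroup.

\begin{theorem} \label{tori} Suppose that $p \notin \pi$. Then for every class function $f$ on $G$,
\begin{equation} \label{average}
S_{\pi}(f) = \frac{1}{|W|} \sum_{w \in W} \ \sum_{t \in (T_w)_{\pi}} f(t).
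\end{equation}
Consequently Conjecture 1 holds for $G$ and $\pi$.
\end{theorem}

\begin{proof}
By a theorem of Steinberg, semisimple elements of ${\bf G}$ have connected centralizers. Hence each $F$-stable semisimple class of ${\bf G}$ meets $G$ in exactly one $G$-class, and the semisimple classes of $G$ correspond to the $F$-stable $W$-orbits on ${\bf T}$ (see \cite[Sections 3.5 and 3.7]{C}).

Let $O$ be a $W$-orbit on ${\bf T}$, and count the pairs $(w,t) \in W \times O$ with $w(F(t))=t$. There are none unless $O$ is $F$-stable. If it is, each $t \in O$ lies in $|W|/|O|$ pairs, so there are $|W|$ pairs. Thus $\frac{1}{|W|}\sum_w \sum_{t \in T_w} f(t)$ counts each semisimple class of $G$ once. All $\pi$-elements are semisimple, so (\ref{average}) follows on replacing $f$ by zero off the $\pi$-elements.

If $f$ is a character, then the inner sum in (\ref{average}) is $|(T_w)_{\pi}|$ times the dimension of the fixed space of $(T_w)_{\pi}$. This is non-negative.
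\end{proof}

\begin{corollary} Suppose that no prime in $\pi$ divides $p|Z(G)|$. Then Conjecture 1 holds for $G/Z(G)$ and $\pi$. It also holds for any finite group $H$ with $H/N \cong G/Z(G)$, where no prime in $\pi$ divides $|N|$.
\end{corollary}

\begin{proof}
Each $(T_w)_{\pi}$ embeds in $G/Z(G)$, and its image lifts isomorphically to $H$ by the Schur-Zassenhaus theorem. By Lemma \ref{quotient}, formula (\ref{average}) holds in $H$ with these lifts in place of the groups $(T_w)_{\pi}$.
\end{proof}

\section{Weil Characters of Linear and Unitary Groups} \label{weilsection}

This section allows $\pi$ to contain $p$, and computes $S_{\pi}$ on Weil characters by means of generating functions. Let $q$ be a power of $p$ and $\varepsilon = \pm 1$. Write $G_n=GL_n(q)$ if $\varepsilon=1$ and $G_n=GU_n(q)$ if $\varepsilon=-1$. Let $Z$ be the subgroup of $\bar{F}_q^*$ of order $q-\varepsilon$. It is both the group of scalars in $G_n$ and the image of the determinant. Put
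\[ r = |Z:Z_{\pi}|. \]
For a character $\lambda$ of $Z$, write $\tilde{\lambda}=\lambda \circ \det$.

Let $\Phi$ be the set of orbits of $a \mapsto a^{\varepsilon q}$ on $\bar{F}_q^*$. Let $\Phi_{\pi}$ be the set of orbits made of $\pi$-elements, and let $N_d$ be the number of orbits in $\Phi$ of size $d$. Call an orbit odd or even according to its size. By Jordan form (see Wall \cite{Wa}), a class of $G_n$ is an assignment of a partition $\nu_{\phi}$ to each $\phi \in \Phi$, with $\sum |\phi||\nu_{\phi}|=n$. Let $I=\{1,2,3,\ldots\}$ if $p \in \pi$, and $I=\{1\}$ if $p \notin \pi$. The $\pi$-classes are those which use only orbits in $\Phi_{\pi}$ and parts in $I$.

The $m$th iterate of $a \mapsto a^{\varepsilon q}$ has $q^m-\varepsilon^m$ fixed points. Taking logarithms therefore shows that
\begin{equation} \label{zeta}
\prod_{\phi \in \Phi} \frac{1}{1-x^{|\phi|}} = \frac{1-\varepsilon x}{1-qx}.
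\end{equation}
In particular the class numbers of the $G_n$ have generating function $\prod_{i \geq 1}\frac{1-\varepsilon u^i}{1-qu^i}$. This gives the well-known bound that $G_n$ has at most $q^n \prod_{i \geq 1} \frac{1+2^{-i}}{1-2^{-i}} < 9q^n$ classes.

The function
\[ \omega(g) = \varepsilon^n (\varepsilon q)^{\dim \ker (g-1)} \]
is a character of $G_n$. For $\varepsilon=1$ it counts fixed vectors, and for $\varepsilon=-1$ see G\'erardin \cite{Ge}. For a character $\theta$ of $Z$ define
\[ \chi_{\theta}(g) = \frac{1}{|Z|} \sum_{a \in Z} \theta(a)^{-1} \omega(ag) - \delta, \]
where $\delta=2$ if $\varepsilon=1$ and $\theta=1$, and $\delta=0$ otherwise. For $n \geq 3$ these are the non-trivial irreducible constituents of $\omega$, and the $\chi_{\theta}\tilde{\lambda}$ are called the Weil characters.

Define
\[ K_e(u) = \prod_{i \in I, \ e | i} \ \prod_{\phi \in \Phi_{\pi}} \frac{1}{1-u^{i|\phi|}}. \]
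Thus $K_e(u)=K_1(u^e)$ if $p \in \pi$, while $K_e(u)=1$ if $p \notin \pi$ and $e>1$.

\begin{lemma} \label{genfun} Let $e$ be the order of the restriction of $\lambda$ to $Z_{\pi}$. Let $j \geq 0$ and $v=\varepsilon^j u$. With the $n$th term computed in $G_n$,
\[ \sum_{n \geq 0} S_{\pi}(\omega^j \tilde{\lambda}) u^n = K_e(v) \prod_{i \in I} \frac{1-v^i}{1-(\varepsilon q)^j v^i}. \]
\end{lemma}

\begin{proof}
Write $\det \phi$ for the product of the elements of $\phi$. For a character $\mu$ of $Z$, put
\[ \kappa_{\mu}(u) = \prod_{\phi \in \Phi_{\pi}} \frac{1}{1-\mu(\det \phi)u^{|\phi|}}. \]
The coefficient of $u^n$ is the sum of $\tilde{\mu}$ over the semisimple $\pi$-classes of $G_n$. For $n \geq 1$, the determinant has connected kernel on a maximal torus. By Lang's theorem it maps each $T_w$ onto $Z$, and hence $(T_w)_{\pi}$ onto $Z_{\pi}$. Theorem \ref{tori}, applied to $\pi - \{p\}$, now shows that $\kappa_{\mu}=1$ if $\mu$ is non-trivial on $Z_{\pi}$. Otherwise $\kappa_{\mu}=\kappa_1$.

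For $j=0$ the required series is therefore $\prod_{i \in I} \kappa_{\lambda^i}(u^i)=K_e(u)$. For general $j$, each Jordan block with eigenvalue $1$ acquires the weight $(\varepsilon q)^j$, and the factor $\varepsilon^{jn}$ replaces $u$ by $v$.
\end{proof}

Fix $\lambda$, and with it $e$. Working in $G_n$, put $k_n=S_{\pi}(\tilde{\lambda})$ and $y_n=S_{\pi}(\omega\tilde{\lambda})$. Define
\[ t_n = \left\{ \begin{array}{ll}
r+1 & \mbox{if $\varepsilon=1$}\\
r-1 & \mbox{if $\varepsilon=-1$ and $n$ is odd}\\
\min(1,r-1) & \mbox{if $\varepsilon=-1$ and $n$ is even.}
\end{array} \right. \]
Lemma \ref{compare} is the combinatorial heart of the paper. Its second assertion will be needed in Section \ref{largerank}.

\begin{lemma} \label{compare} For all $n \geq 1$ one has $y_n \geq t_nk_n$. If $n \geq 8$, and either $e>1$ or $r>1$, then
\[ y_n-t_nk_n \geq \min(N_{n-3},N_{n-2},N_{n-1},N_n) - 9(q+2)q^{n/2}. \]
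\end{lemma}

\begin{proof}
For series with non-negative coefficients, let $\gg$ denote inequality of all coefficients. Put
\[ P(x)=\prod_{i \in I} \frac{1}{1-x^i}, \qquad Q(x)=\prod_{i \in I} \frac{1}{1+(-x)^i}. \]
Then $P(-x)Q(x)=P(x^2)$. If $p \notin \pi$ then $Q(x)=1/(1-x)$. If $p \in \pi$, Euler's identity for partitions into odd parts gives $Q(x)=\prod_{i \ odd}(1+x^i)$.

Apply Lemma \ref{genfun} with $j=1$, and (\ref{zeta}) with $x=\varepsilon^{i+1}u^i$. The result is
\[ Y_e(u) := \sum_n y_nu^n = K_e(\varepsilon u)E(u), \]
where $E(u)$ has one factor for each $\phi \in \Phi$. This factor is $Q(u^{|\phi|})$ if $\varepsilon=-1$ and $\phi$ is odd, and is $P(u^{|\phi|})$ otherwise. Hence the coefficients of $E$ satisfy $E_n \geq N_n$.

Let $a$ run over the subgroup of $Z$ of order $r$, and let $\phi$ run over $\Phi_{\pi}$. The orbits $a\phi$ are all distinct and $|a\phi|=|\phi|$. Those with $a \neq 1$ lie outside $\Phi_{\pi}$, and will be called the translates of $\phi$.

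{\it Case 1: $e=1$ and $\varepsilon=1$.} The translates show that $E \gg K_1^r$, so $E_n \geq rk_n$. Thus $y_n \geq E_n+k_n \geq t_nk_n$. For $n \geq 2$, the coefficient $y_n$ contains the further term $E_{n-1}k_1 \geq N_{n-1}$.

{\it Case 2: $e=1$ and $\varepsilon=-1$.} The identity $P(-x)Q(x)=P(x^2)$ removes all signs from $Y_1$:
\begin{equation} \label{positive}
Y_1(u) = C(u) \prod_{\phi \notin \Phi_{\pi}, \ odd} Q(u^{|\phi|}) \prod_{\phi \in \Phi, \ even} P(u^{|\phi|}),
\end{equation}
where
\[ C(u) = \prod_{\phi \in \Phi_{\pi}, \ odd} P(u^{2|\phi|}) \prod_{\phi \in \Phi_{\pi}, \ even} P(u^{|\phi|}). \]
So $y_n \geq 0$, which is all that is claimed when $r=1$. Assume that $r>1$, and put
\[ A(u) = \prod_{\phi \notin \Phi_{\pi}, \ odd} (1+u^{|\phi|}) \prod_{\phi \in \Phi, \ even} \frac{1}{1-u^{|\phi|}}, \qquad B(u) = \prod_{\phi \in \Phi_{\pi}, \ odd} \frac{1}{1-u^{|\phi|}}. \]
Comparing factors gives
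\begin{equation} \label{sandwich}
Y_1(u) \gg C(u) \prod_{i \in I, \ odd} A(u^i), \qquad C(u) \prod_{i \in I, \ odd} B(u^i) \gg K_1(u).
\end{equation}
For series with non-negative coefficients, write $X \succeq X'$ if $X_n \geq t_nX'_n$ for all $n \geq 0$. Since $t_at_b \geq t_{a+b}$, such inequalities can be multiplied together. They are preserved by $u \mapsto u^i$ for odd $i$. Also $C \succeq C$, because $C$ is a series in $u^2$. So to prove $Y_1 \succeq K_1$ it is enough to prove $A \succeq B$.

Let $d$ be odd. Because of the translates, at most $N_d/2$ orbits of size $d$ lie in $\Phi_{\pi}$. We claim that $N_{2d} \geq N_d/2$ unless $(q,d)=(2,1)$. Indeed $N_1=q+1$ and $N_2=(q+1)(q-2)/2$. For $d \geq 3$, discarding the points of period at most $d$ gives
\[ 2dN_{2d} \geq q^{2d}-1-(2q^d+d) \geq q^d+1 \geq dN_d. \]
Apart from the exception, one can thus assign to each $\phi \in \Phi_{\pi}$ of size $d$ its $r-1$ translates and one orbit of size $2d$, with no orbit assigned twice. With $x=u^d$, the corresponding factors of $A$ and $B$ satisfy
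\[ \frac{(1+x)^{r-1}}{1-x^2} \gg \frac{1+(r-1)x}{1-x^2} \succeq \frac{1}{1-x}. \]

In the exceptional case $q=2$ one has $r=3$ and $3 \notin \pi$, and the orbit left to treat is $\{1\}$. Assign to it its two translates, the two orbits of elements of order $9$, and the orbit of elements of order $5$. These have sizes $1,1,3,3,4$. None has been used, since all orbits of size $3$ consist of elements of order $9$ and so lie outside $\Phi_{\pi}$. Now
\[ \frac{(1+u)^2(1+u^3)^2}{1-u^4} \gg \frac{1+2u+u^2+2u^3}{1-u^4} \succeq \frac{1}{1-u}. \]
This proves that $A \succeq B$.

If $n \geq 8$, let $m$ be the multiple of $4$ with $n-3 \leq m \leq n$. Then $m \geq 8$, so no orbit of size $m$ was assigned. Hence $Y_1 \gg (1+N_mu^m)X$ for a series $X \succeq K_1$. All coefficients of $K_1$ are at least $1$, so $y_n \geq t_nk_n+N_m$.

{\it Case 3: $e>1$.} Here $0 \leq k_n \leq 9q^{n/2}$ and $t_n \leq q+2$. So it suffices to show that $y_n \geq t_nk_n$ and $y_n \geq N_n$. If $p \notin \pi$, then $k_n=0$ and $Y_e=E$, and both are clear.

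Let $p \in \pi$. If $\varepsilon=-1$ and $e$ is even, then $Y_e=K_eE$. So $y_n \geq \max(k_n,N_n)$, which is enough because $k_n=0$ for odd $n$. Otherwise $\varepsilon^e=\varepsilon$, and
\[ Y_e(u) = \frac{E(u)}{E(u^e)} \, Y_1(u^e). \]
With $x=u^{|\phi|}$, the factor of $E(u)/E(u^e)$ belonging to $\phi$ is one of
\[ \prod_{e \nmid i} \frac{1}{1-x^i}, \qquad \prod_{i \ odd, \ e \nmid i} (1+x^i). \]
Both are $\gg 1+x$, so $y_n \geq N_n$ and $Y_e(u) \gg Y_1(u^e)$. Since $K_e(u)=K_1(u^e)$, and $t_{n/e}=t_n$ when $e$ divides $n$, Cases 1 and 2 give $y_n \geq t_nk_n$.
\end{proof}

\begin{theorem} \label{weil} For all $n$, $q$ and $\pi$, every Weil character $\chi_{\theta}\tilde{\lambda}$ of $GL_n(q)$ or $GU_n(q)$ satisfies $S_{\pi}(\chi_{\theta}\tilde{\lambda}) \geq 0$. More precisely, the sum is zero if $\theta\lambda^n$ is non-trivial on $Z_{\pi}$, and otherwise
\[ S_{\pi}(\chi_{\theta}\tilde{\lambda}) \geq \frac{y_n-t_nk_n}{r}. \]
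\end{theorem}

\begin{proof}
Multiplication by $a \in Z_{\pi}$ permutes the $\pi$-classes and multiplies $\chi_{\theta}\tilde{\lambda}$ by $\theta(a)\lambda(a)^n$. So the sum vanishes unless $\theta\lambda^n$ is trivial on $Z_{\pi}$, which we now assume.

Consider the sum of $\theta(a)^{-1}\omega(ag)\tilde{\lambda}(g)$ over the $\pi$-classes. If $a \in Z_{\pi}$, the substitution $g \mapsto a^{-1}g$ shows that it equals $y_n$. If $a \notin Z_{\pi}$, then $ag$ has no eigenvalue $1$, and the sum equals $\theta(a)^{-1}\varepsilon^nk_n$. Therefore
\begin{equation} \label{exact}
r S_{\pi}(\chi_{\theta}\tilde{\lambda}) = y_n + (c_{\theta}\varepsilon^n - r\delta)k_n, \qquad c_{\theta} = \frac{1}{|Z_{\pi}|} \sum_{a \notin Z_{\pi}} \theta(a)^{-1}.
\end{equation}
Here $c_{\theta}=r-1$ if $\theta=1$, and $c_{\theta}=0$ if $\theta$ is non-trivial on $Z_{\pi}$. In the remaining case $r>1$ and $c_{\theta}=-1$. Thus $c_{\theta}\varepsilon^n-r\delta \geq -t_n$ in all cases. As $k_n \geq 0$ by Lemma \ref{genfun}, the result follows from Lemma \ref{compare}.
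\end{proof}

\begin{corollary} \label{exceptional} Let $n \geq 3$ be prime to $2(q+1)$, and let $\chi$ be the Weil character of $PSU_n(q)$ of degree $(q^n-q)/(q+1)$. Then $S_{\pi}(\chi) \geq 0$ for all $\pi$.
\end{corollary}

\begin{proof}
Here $GU_n(q) \cong Z \times PSU_n(q)$, and $\chi_1$ is the inflation of $\chi$. So $S_{\pi}(\chi_1)=|Z_{\pi}|S_{\pi}(\chi)$.
\end{proof}

{\bf Remark} Equality holds in Corollary \ref{exceptional} whenever $\pi$ contains the prime divisors of $q^d+1$ for all odd $d \leq n$. For then $r=1$, the series (\ref{positive}) has no odd terms of degree at most $n$, and (\ref{exact}) gives zero.

\section{Simple Linear and Unitary Groups of Large Rank} \label{largerank}

This section treats all irreducible characters of $PSL_n(q)$ and $PSU_n(q)$ for large $n$. Let $L$ be the kernel of the determinant on $G_n$. For $g \in G_n$, let $m(g)$ be the largest dimension of an eigenspace of $g$ over $\bar{F}_q$, and call $n-m(g)$ the support of $g$.

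Following Guralnick, Larsen, and Tiep \cite{GLT}, the true level of an irreducible character $\chi$ of $G_n$ is the least $j$ such that $\chi$ occurs in $\omega^j$. The level of $\chi$ is the least true level of a product of $\chi$ with a linear character. Three published results will be used.

\begin{enumerate}

\item[(A)] (Larsen and Tiep \cite[Theorem A]{LT}) There is an absolute constant $c>0$ such that, for every quasisimple group $L$ of Lie type, every irreducible character $\psi$ of $L$, and every $g \in L$,
\[ |\psi(g)| \leq \psi(1)^{1-c \log |g^L| / \log |L|}. \]

\item[(B)] (\cite[Theorem 1.2]{GLT}) An irreducible character of $G_n$ of level $j$ has degree at least $\frac{1}{2}q^{j(n-j)}$. If $j \geq n/2$, its degree is at least $q^{n^2/4-2}$.

\item[(C)] (\cite[Theorem 1.1 and its proof]{GLT}) For an irreducible character $\alpha$ of $G_j$, define a character of $G_n$ by
\[ D_{\alpha}(g) = \frac{1}{|G_j|} \sum_{h \in G_j} \overline{\alpha(h)} \, \omega(g \otimes h), \]
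where $\omega$ on the right is the character of $G_{nj}$. If $\chi$ has true level $j \leq n/2$, then for some $\alpha$ the difference $D_{\alpha}-\chi$ is a sum, possibly empty, of irreducible characters of true level less than $j$.

\end{enumerate}

Call a class of $G_n$ special if there is a prime $\ell$ dividing $\gcd(n,q-\varepsilon)$ such that either all of its Jordan blocks have size divisible by $\ell$, or the class is fixed by multiplication by a scalar of order $\ell$.

\begin{lemma} \label{classcount}
\begin{enumerate}
\item[(i)] At most $18(s+1)q^{s+1}$ classes of $G_n$ have support $s$.
\item[(ii)] For $j \geq 1$, the sum of $q^{jm(g)}$ over the special classes is at most $18n^3q^{jn/2+1}$.
\item[(iii)] A class of $G_n$ which lies in $L$ and is not special is a single $L$-class, and is fixed by no non-trivial element of $Z \cap L$.
\end{enumerate}
\end{lemma}

\begin{proof}
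For (i), let $m=n-s$ and choose an orbit $\phi$ for which $\nu_{\phi}$ has $m$ parts. Its size $d$ is at most $n/m \leq s+1$. Subtracting one from each part of $\nu_{\phi}$ gives a class of $G_{n-dm}$, which together with $\phi$ determines the original class. For each $d$ there are at most $2q^d \cdot 9q^{n-dm} \leq 18q^{s+1}$ possibilities.

For (ii), fix $\ell$. For special classes of the first kind, divide all block sizes by $\ell$. For those of the second kind, replace each coset of the $\ell$th roots of unity among the eigenvalues by its $\ell$th power, keeping the partition. Each operation is an injection into the classes of $G_{n/\ell}$ which preserves $m(g)$. So $m(g) \leq n/2$, and by (i) at most $2n \cdot 18nq^{n/2-m+1}$ special classes have $m(g)=m$. Multiply by $q^{jm}$ and sum over $m \leq n/2$.

For (iii), suppose that $\nu_{\phi}$ has a part $i$. The centralizer contains a cyclic torus acting by scalars on the $|\phi|$ corresponding Jordan blocks and trivially on the others. The determinants of its elements are all the $i$th powers in $Z$. The greatest common divisor of all block sizes divides $n$, so for a class which is not special it is prime to $|Z|$. Thus the determinant maps the centralizer onto $Z$, and the class does not split in $L$. The last claim holds because $|Z \cap L|=\gcd(n,q-\varepsilon)$.
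\end{proof}

Lemma \ref{expansion} approximates a character of small level by powers of $\omega$.

\begin{lemma} \label{expansion} Let $\chi$ have true level $j$, where $1 \leq j \leq n/2$, and let $\theta$ be its central character on $Z$. There is a constant $b$ depending only on $j$ such that $|\chi(g)| \leq q^{b+jm(g)}$ and
\[ \chi(g) = \beta \sum_{a \in Z} \theta(a)^{-1} \omega(ag)^j + \eta(g), \]
where $q^{-b} \leq \beta \leq 1$ and $|\eta(g)| \leq q^{b+\min((j-1)n, \, jm(g))}$.
\end{lemma}

\begin{proof}
The character $D_{\alpha}$ is a summand of $\omega^j$. So it has at most $\langle \omega^{2j},1 \rangle$ constituents, counted with multiplicity. This inner product counts the orbits of $G_n$ on $2j$-tuples of vectors if $\varepsilon=1$, and on $j$-tuples if $\varepsilon=-1$. An orbit is determined by the linear relations among the vectors, together with their Gram matrix in the unitary case (Witt's theorem). Hence there are at most $q^{4j^2}$ orbits.

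By (C) and induction on $j$,
\[ \chi(g) = \sum_{l=0}^j \sum_{h \in G_l} c_l(h) \omega(g \otimes h), \]
where $c_j(h)=\overline{\alpha(h)}/|G_j|$, and $\sum_{l,h} |c_l(h)| \leq q^b$ for some $b$ depending only on $j$. Since $ag \otimes h = g \otimes ah$, the central character of $\alpha$ is $\theta$. The scalars $h \in G_j$ therefore contribute the stated main term, with $\beta=\alpha(1)/|G_j| \geq q^{-2j^2}$.

Let $g_i(a)$ be the number of Jordan blocks of $g$ with eigenvalue $a$ and size at least $i$, and define $h_i(a)$ likewise. Then
\[ \dim \ker (g \otimes h-1) = \sum_{a,i} g_i(a)h_i(a^{-1}). \]
This is at most $jm(g)$, since $g_i(a) \leq m(g)$ and $\sum h_i(a) \leq j$. Unless $h$ is a scalar in $G_j$, every $h_i(a)$ is at most $j-1$, and the sum is also at most $(j-1)n$. The lemma follows on taking $b \geq 2j^2$.
\end{proof}

\begin{lemma} \label{powers} There is an absolute constant $\gamma>0$ such that, for $n$ larger than an absolute constant, $S_{\pi}(\omega^j\tilde{\lambda}) \geq \gamma q^{jn}$ for all $j \geq 2$ and all $q$, $\pi$, $\lambda$.
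\end{lemma}

\begin{proof}
Write the series of Lemma \ref{genfun} as $R(u)/(1-q^ju)$. Then $R$ is a product of factors $(1-x)^{\pm 1}$, where $x$ has the form $v^{i|\phi|}$, or $v^i$, or $(\varepsilon q)^jv^i$ with $i \geq 2$.

Let $|u| \leq q^{-3j/4}$, so that $|v| \leq q^{-3/2}$. There are at most $2q^m$ pairs $(i,\phi)$ with $i|\phi|=m$. Also $|q^jv^i| \leq 2^{2-3i/2}$ for $i \geq 2$. So every $|x|$ is at most $1/2$, and $\sum |x|$ is bounded by an absolute constant. Hence $R$ is analytic on this disc and satisfies $M^{-1} \leq |R| \leq M$ there, with $M$ absolute.

At $u=q^{-j}$ all the factors are positive, so $R(q^{-j}) \geq M^{-1}$. Cauchy's estimate bounds the coefficients of $R$ by $|R_i| \leq Mq^{3ij/4}$. Thus
\[ q^{-jn}S_{\pi}(\omega^j\tilde{\lambda}) = \sum_{i \leq n} R_iq^{-ij} \geq M^{-1}-M\sum_{i>n}2^{-i/2}, \]
and one can take $\gamma=1/(2M)$.
\end{proof}

The main result can now be assembled.

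\begin{theorem} \label{main} There is an absolute constant $n_0$ such that Conjecture 1 holds for $PSL_n(q)$ and $PSU_n(q)$, for all $n \geq n_0$, all prime powers $q$, and all sets of primes $\pi$.
\end{theorem}

\begin{proof}
Throughout the proof $n$ is larger than a suitable absolute constant, and $O(1)$ denotes a quantity bounded by an absolute constant. Let $\psi$ be a non-trivial irreducible character of $H=L/(Z \cap L)$, regarded also as a character of $L$. The sum $S_{\pi}(\psi)$ is taken in $H$. Let $J=\lceil 60/c \rceil$, with $c$ as in (A).

First suppose that $\psi(1) \geq q^{Jn}$. Let $g \in L$ have support $s \geq 1$. Its centralizer in the algebraic group $GL_n$ is connected, of rank at most $n$ and dimension $\sum g_i(a)^2 \leq n(n-s)$. So $|C_{G_n}(g)| \leq (3/2)^nq^{n(n-s)}$. Since $|G_n| \geq q^{n^2}/4$ and $3/2 \leq q^{2/3}$,
\[ |g^L| \geq \frac{q^{ns/3}}{4(q+1)} \geq q^{ns/4}. \]
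As $|L| \leq q^{n^2}$, (A) gives $|\psi(g)| \leq q^{-15s}\psi(1)$. A class of $G_n$ contains at most $q+1$ classes of $L$. By Lemma \ref{classcount}(i),
\[ \frac{S_{\pi}(\psi)}{\psi(1)} \geq 1-\sum_{s \geq 1} 18(q+1)(s+1)q^{1-14s} > 0. \]

From now on suppose that $\psi(1)<q^{Jn}$. Choose an irreducible character $\chi$ of $G_n$ lying over $\psi$, so that $\chi(1) \leq (q+1)q^{Jn}$. By (B) its level $j$ is at most $2J+1$, and $j \geq 1$ because $\psi$ is non-trivial. After multiplying $\chi$ by a linear character, we may assume that its true level is $j$. Lemma \ref{expansion} then applies with $b=O(1)$.

We claim that $\chi$ restricts to $\psi$. This is clear if $Z=1$. Otherwise let $g=\mathrm{diag}(a,1,\ldots,1)$, where $a$ generates $Z$. In the expansion of $\chi(g)$ from Lemma \ref{expansion}, the term $\beta\omega(g)^j$ has absolute value at least $q^{jn-O(1)}$. The other terms total at most $q^{(j-1)n+O(1)}$ in absolute value. So $\chi(g) \neq 0$, and hence $\chi\tilde{\lambda} \neq \chi$ for all $\lambda \neq 1$. As $G_n/L$ is cyclic, Clifford theory proves the claim.

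Let $Z_0=Z_{\pi} \cap L$. By Lemma \ref{quotient}, the $\pi$-classes of $H$ correspond to those of $L/Z_0$, and thus to the $Z_0$-orbits on the $\pi$-classes of $L$. So $|Z_0|S_{\pi}(\psi)$ is the sum of $\chi$ over the $\pi$-classes of $L$, each weighted by the order of its stabilizer in $Z_0$. By Lemma \ref{classcount}(iii), a $\pi$-class of $G_n$ contained in $L$ receives total weight $1$ unless it is special. A special one receives weight at most $(q+1)^2$. Detecting the condition $\det g=1$ by characters of $Z$ gives
\begin{equation} \label{descent}
|Z_0|S_{\pi}(\psi) = \frac{1}{|Z|} \sum_{\lambda} S_{\pi}(\chi\tilde{\lambda}) + \Delta,
\end{equation}
where the sums on the right are taken in $G_n$, and $\Delta$ comes from the special classes. Lemmas \ref{classcount}(ii) and \ref{expansion} give
\[ |\Delta| \leq n^3q^{jn/2+O(1)}. \]
The central character $\theta$ of $\chi$ is trivial on $Z \cap L$, which is the kernel of $a \mapsto a^n$. Hence $\theta\lambda^n=1$ has exactly $\gcd(n,q-\varepsilon)$ solutions $\lambda$.

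Suppose that $j=1$, so that $\chi=\chi_{\theta}$. By Theorem \ref{weil}, every term $S_{\pi}(\chi\tilde{\lambda})$ is non-negative. If $\gcd(n,q-\varepsilon)=1$, there are no special classes, so $\Delta=0$ and we are done. Otherwise choose $\lambda \neq 1$ with $\theta\lambda^n=1$. For this $\lambda$ either $r>1$, or $Z=Z_{\pi}$ and $e>1$. For large $m$,
\[ mN_m \geq q^m-1-\sum_{d \leq m/2}(q^d+1) \geq q^m/2. \]
So Theorem \ref{weil} and the second part of Lemma \ref{compare} give $S_{\pi}(\chi\tilde{\lambda}) \geq q^{n-O(1)}/n$. This exceeds $|Z||\Delta|$, and (\ref{descent}) is positive.

Finally suppose that $j \geq 2$, and insert the expansion of Lemma \ref{expansion} into $S_{\pi}(\chi\tilde{\lambda})$. By Lemma \ref{classcount}(i), the contribution of $\eta$ has absolute value at most
\[ \sum_{s=0}^{n-1} 18(s+1)q^{s+1+b+\min((j-1)n, \, j(n-s))} \leq n^2q^{jn-n/2+O(1)}. \]
Here the first entry of the minimum is used for $s \leq n/2$, and the second for $s>n/2$. If $a \notin Z_{\pi}$, then $\omega(ag)=\pm 1$ on all $\pi$-elements $g$, so these values of $a$ contribute at most $9(q+1)q^n$ in absolute value. The terms with $a \in Z_{\pi}$ contribute
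\[ \beta \, S_{\pi}(\omega^j\tilde{\lambda}) \sum_{a \in Z_{\pi}} \theta(a)^{-1}\lambda(a)^{-n}. \]
By Lemma \ref{powers}, this is non-negative for every $\lambda$, and is at least $\beta\gamma q^{jn}$ when $\theta\lambda^n=1$. Thus (\ref{descent}) gives
\[ |Z_0|S_{\pi}(\psi) \geq q^{jn-O(1)}-n^3q^{jn-n/2+O(1)}. \]
Since $q \geq 2$, the right side is positive once $n$ exceeds an absolute constant.
\end{proof}

{\bf Remarks}

\begin{enumerate}

\item No numerical value of $n_0$ is claimed. The value produced by the proof depends on the constant $c$ in (A). Theorems \ref{tori} and \ref{weil} do not use (A), (B) or (C), and hold in all ranks.

\item The bound (A) applies to symplectic and orthogonal groups as well. To extend Theorem \ref{main} to them by the present method, one would need analogs of Lemmas \ref{compare}--\ref{powers}.

\end{enumerate}

\begin{thebibliography}{HSTZ}

\bibitem[C]{C} Carter, R., {\it Finite groups of Lie type: conjugacy classes and complex characters}. Wiley, 1985.

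\bibitem[Ge]{Ge} G\'erardin, P., Weil representations associated to finite fields. {\it J. Algebra} {\bf 46} (1977), 54--101.

\bibitem[GLT]{GLT} Guralnick, R., Larsen, M., and Tiep, P. H., Character levels and character bounds. {\it Forum Math. Pi} {\bf 8} (2020), e2.

\bibitem[HSTZ]{HSTZ} Heide, G., Saxl, J., Tiep, P. H., and Zalesski, A., Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type. {\it Proc. London Math. Soc.} {\bf 106} (2013), 908--930.

\bibitem[LT]{LT} Larsen, M. and Tiep, P. H., Uniform character bounds for finite classical groups. {\it Ann. of Math.} {\bf 200} (2024), 1--70.

\bibitem[L]{L} Lehrer, G., Rational tori, semisimple orbits and the topology of hyperplane complements. {\it Comment. Math. Helv.} {\bf 67} (1992), 226--251.

\bibitem[R]{R} Robinson, G. R., A generalized character related to the local structure and representation theory of a finite group. Preprint (2025).

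\bibitem[Sc]{Sc} Schroeder, C. A., Refining invariants of finite groups with class functions. arXiv:2609.26464 (2026).

\bibitem[So]{So} Solomon, L., On the sum of the elements in the character table of a finite group. {\it Proc. Amer. Math. Soc.} {\bf 12} (1961), 962--963.

\bibitem[Su]{Su} Sundaram, S., Prime power variations of higher $Lie_n$ modules. {\it J. Combin. Theory Ser. A} {\bf 184} (2021).

\bibitem[Wa]{Wa} Wall, G. E., On the conjugacy classes in the unitary, symplectic and orthogonal groups. {\it J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\end{thebibliography}

\end{document}
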